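\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern,hyperref}
\usepackage[T1]{fontenc}

\newcommand\A{\mathrm{A}}
\newcommand\C{\mathrm{C}}
\newcommand\D{\mathrm{D}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ns{{}^{\boldsymbol{\cdot}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Elusive non-split extensions from matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elusive group is a finite transitive permutation group in which every element of prime order fixes a point. Using non-split extensions, Chen, Lee, Mitrovi\'c, O'Brien and Xia found elusive groups of degree $p^{3k-4}(p+1)/2$, where $p\geq7$ is a Mersenne prime and $k\geq2$, and of degrees $3^{k+1}\cdot5^2$ and $2\cdot3^{k+1}\cdot5^2$, where $k\geq1$. We give short proofs of both results, including the structure of the groups and their stabilizers. One binomial identity locates the elements of order $p$ in the first family. The second family is then a fibre product of $\SL_2(\bbZ/25\bbZ)/\{\pm I\}$ with a group of monomial matrices. No presentations, cohomology or machine computations are needed.
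\end{abstract}

\maketitle

\section{Introduction}

All permutation groups in this paper are finite. By a theorem of Jordan~\cite{Jordan}, a transitive group of degree at least two contains a \emph{derangement}, that is, an element fixing no point. Fein, Kantor and Schacher~\cite{FKS} showed that one can be found of prime power order. There need not be one of prime order, and a transitive group without such a derangement is called \emph{elusive}. See~\cite[\S2.5]{Harper} for a recent survey.

Much of the interest in these groups came from the Polycirculant Conjecture, according to which an elusive group is never $2$-closed. The constructions in~\cite{CGJKKMN,Giudici} all have degree divisible by $4$. Chen, Lee, Mitrovi\'c, O'Brien and Xia~\cite{CLMOX} obtained new degrees, including the first odd ones, from non-split extensions of simple groups. Freedman and Lee~\cite{FL} have since developed this method to disprove the conjecture.

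Our purpose is to give simpler proofs of the two main theorems of~\cite{CLMOX}, numbered 1.3 and 1.4 there. We write $N.G$ for an extension of $N$ by $G$, and $N{:}G$ or $N\ns G$ when it is split or non-split, respectively. The cyclic and dihedral groups of order $n$ are $\C_n$ and $\D_n$.

\begin{theorem}\label{ThmMersenne}
Let $p\geq7$ be a Mersenne prime and let $k\geq2$. Then some group
\[
\big(\underbrace{\C_p^3.\C_p^3.\cdots.\C_p^3}_{k-1\textup{ factors}}\big)\ns\PSL_2(p)
\]
has a faithful elusive action of degree $p^{3k-4}(p+1)/2$ with stabilizer $\C_p^2{:}\D_{p-1}$.
\end{theorem}

\begin{theorem}\label{ThmOdd}
Let $k\geq1$. Then some group $(\C_{3^k}^4\times\C_5^3)\ns\A_5$ has a faithful elusive action of degree $3^{k+1}\cdot5^2$ with stabilizer $(\C_{3^k}^3\times\C_5^2){:}\C_2^2$, and another of degree $2\cdot3^{k+1}\cdot5^2$ with stabilizer $(\C_{3^k}^3\times\C_5^2){:}\C_2$.
\end{theorem}

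The strategy is that of~\cite{CLMOX}: force the elements of certain prime orders into the kernel of the extension, and then conjugate them into a fixed subgroup. For Theorem~\ref{ThmMersenne} we also use the same groups. What changes is that a single factorization of $A^p-I$ treats all elements of order $p$, for all $k$, and a single change of basis moves them into the stabilizer.

The larger saving is in Theorem~\ref{ThmOdd}. In~\cite{CLMOX} the group is defined by a presentation on nine generators. Its order is found by a \textsc{Magma} computation together with a relation-by-relation check of an embedding into $\C_{3^{k+1}}\wr\A_5$. Elusiveness then rests on the Hall--Petrescu identity, Witt's Lemma and an inclusion--exclusion count over six subgroups. We replace all of this by three observations.
\begin{enumerate}[(i)]
\item Since $\A_5\cong\PSL_2(5)$, the lemmas proved for Theorem~\ref{ThmMersenne} already deal with the prime $5$.
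\item For the prime $3$, it suffices to take $3^k$-th roots of the entries in a monomial representation of $\A_5$. The order of the resulting group is evident, and one diagonal entry shows that its elements of order $3$ lie in the kernel.
\item Among any five cube roots of unity there are four satisfying $ab=cd$.
\end{enumerate}

The closest later work known to us is the general criterion~\cite[Proposition~3.1]{FL}, which is followed there by a discussion of how to combine several primes. It assumes that a second cohomology group is nonzero and applies a theorem of Gasch\"utz. As it requires elementary abelian kernels, it bears only on the smallest value of $k$ in each theorem.

Section~\ref{SecIdea} gives the criterion that we use, and Sections~\ref{SecMersenne} and~\ref{SecOdd} prove the two theorems. In Section~\ref{SecRemarks} we record further degrees that come from the same proof.

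\section{The idea}\label{SecIdea}

Let $Y$ be a subgroup of a finite group $X$. The action of $X$ on the cosets of $Y$ is faithful if and only if $Y$ is core-free. It has no derangement of prime order if and only if every element of prime order is conjugate into $Y$. The following is a variant of~\cite[Lemmas~2.1 and~2.3]{CLMOX}.

\begin{lemma}\label{LemCriterion}
Let $X=N.G$ be finite, where $|N|$ is odd and $G$ is simple with one class of involutions. Let $Y=M{:}H\leq X$, where $M\leq N$ and $H\cap N=1$. Suppose that $|H|$ is even, that $|G|/|H|$ has an odd prime divisor, and that
\begin{enumerate}[{\rm(a)}]
\item $M$ is core-free in $X$;
\item for each odd prime $r$ dividing $|X:Y|$, every element of order $r$ in $X$ is conjugate into $M$.
\end{enumerate}
Then $X$ acts faithfully and elusively on the cosets of $Y$, and $X=N\ns G$.
\end{lemma}

\begin{proof}
The core of $Y$ maps to a proper normal subgroup of $G$. It therefore lies in $Y\cap N=M$, and is trivial by~(a).

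Let $x\in X$ have prime order $r$. If $r$ is odd, then $x$ is conjugate into $Y$, by~(b) when $r$ divides $|X:Y|$ and by Sylow's Theorem otherwise. If $r=2$, take an involution $t\in H$. The images of $x$ and $t$ in $G$ are conjugate, so we may assume that $x\in N\langle t\rangle$. Then $\langle x\rangle$ and $\langle t\rangle$ are Sylow $2$-subgroups of $N\langle t\rangle$, so $x$ is conjugate to $t$.

Finally, let $r$ be an odd prime dividing $|G|/|H|$, and hence $|X:Y|$. A complement to $N$ would contain an element of order $r$, whereas all such elements lie in $N$ by~(b).
\end{proof}

We apply the lemma with $G=\PSL_2(p)$ for a prime $p\geq5$. We take as known that this group is simple of order $p(p^2-1)/2$ and has one class of involutions, and that $\PSL_2(5)\cong\A_5$; see~\cite[II, \S\S6 and~8]{Huppert}.

\section{Elusive groups of degree $p^{3k-4}(p+1)/2$}\label{SecMersenne}

Until the proof of Theorem~\ref{ThmMersenne}, the prime $p\geq5$ is arbitrary. Let $L\cong\C_p^3$ be the additive group of $2\times2$ matrices of trace zero over $\bbF_p$.

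For $\ell\geq1$, the reduction map $\SL_2(\bbZ/p^{\ell+1}\bbZ)\to\SL_2(\bbZ/p^\ell\bbZ)$ is onto: lift the entries of a matrix arbitrarily, and divide the first row by the new determinant. Modulo $p^{\ell+1}$ we have
\begin{equation}\label{EqnLayer}
\det(I+p^\ell T)=1+p^\ell\tr T,\qquad (I+p^\ell T)(I+p^\ell T')=I+p^\ell(T+T').
\end{equation}
Hence the kernel is $\{I+p^\ell T\mid T\in L\}\cong\C_p^3$.

\begin{construction}[cf.~{\cite[Construction~3.1]{CLMOX}}]\label{ConsSL}
Let $k\geq2$, let $R=\bbZ/p^k\bbZ$, and let $X=\SL_2(R)/\{\pm I\}$. By the previous paragraph, reduction modulo $p$ gives $X=N.\PSL_2(p)$, where $N=\C_p^3.\cdots.\C_p^3$ has $k-1$ factors.

For $T\in L$, let $e(T)$ be the image in $X$ of $I+p^{k-1}T$. Then $e$ embeds $L$ in $N$. Conjugation by $x\in X$ sends $e(T)$ to $e(g^{-1}Tg)$, where $g\in\SL_2(p)$ represents $x$ modulo $p$. Put
\[
M=\{e(T)\mid T\in L\text{ has zero diagonal}\}\cong\C_p^2.
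\]
Choose $w$ of order $p-1$ in the cyclic group $R^\times$, and let $H\leq X$ be generated by the images of
\[
\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The first image has order $(p-1)/2$ and the second is an involution inverting it, so $H\cong\D_{p-1}$ and $H\cap N=1$. Conjugation by a monomial matrix preserves the property of having zero diagonal, so $H$ normalizes $M$.
\qed
\end{construction}

The next proof adapts the binomial argument of Minkowski~\cite{Minkowski} on torsion in congruence subgroups. For $k=2$, the conclusion is essentially the computation in Serre~\cite[IV, \S3.4, Lemma~3]{Serre}.

\begin{lemma}\label{LemPower}
In Construction~$\ref{ConsSL}$, every element of order $p$ in $X$ lies in $e(L)$.
\end{lemma}

\begin{proof}
As $p$ is odd, the element lifts to some $A=I+B\in\SL_2(R)$ with $A^p=I$. Modulo $p$ we have $B^p\equiv A^p-I=0$. A nilpotent $2\times2$ matrix over a field has square zero, so $B^2=pC$ for some matrix $C$ over $R$. Since $p\geq5$, this gives $B^p=p^2B^{p-4}C^2$, and so
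\[
0=A^p-I=pB\left(I+\sum_{i=2}^{p-1}\frac1p\binom piB^{i-1}+pB^{p-5}C^2\right).
\]
Modulo $p$, the matrix in parentheses is the unipotent matrix $I+\frac{p-1}{2}B$. It is therefore invertible over $R$, and $pB=0$. Thus $A=I+p^{k-1}T$, where $T\in L$ by~\eqref{EqnLayer}.
\end{proof}

\begin{lemma}\label{LemSL}
In Construction~$\ref{ConsSL}$, every element of order $p$ in $X$ is conjugate into $M$, and $M$ is core-free in $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemPower}, an element of order $p$ is $e(T)$ with $0\neq T\in L$. We use the standard change of basis for matrices of trace zero. Since $T$ is not scalar, there is a column vector $v$ such that $v$ and $Tv$ are linearly independent. Choose $\mu\in\bbF_p^\times$ so that the matrix $g$ with columns $v$ and $\mu Tv$ has determinant $1$. The first diagonal entry of $g^{-1}Tg$ is zero, and the trace forces the second to be zero. Hence $e(T)$ is conjugate into $M$.

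The conjugates of $\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ have first diagonal entries $b$ and $-c$, respectively. So the identity is the only element all of whose conjugates lie in $M$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmMersenne}}]
Use Construction~\ref{ConsSL}, and let $Y=M{:}H\cong\C_p^2{:}\D_{p-1}$. Then $|\PSL_2(p)|/|H|=p(p+1)/2$ and $|N:M|=p^{3k-5}$, so $|X:Y|=p^{3k-4}(p+1)/2$. As $p+1$ is a power of $2$, the only odd prime dividing this index is $p$. The theorem follows from Lemmas~\ref{LemSL} and~\ref{LemCriterion}.
\end{proof}

\section{Elusive groups of odd and twice odd degree}\label{SecOdd}

Let $\A_4$ be the stabilizer of $5$ in $\A_5$, let $K\cong\C_2^2$ be its Sylow $2$-subgroup, and let $\lambda\colon\A_4\to\mathbb{C}^\times$ be a homomorphism with kernel $K$. Let $\rho$ be the representation of $\A_5$ induced from $\lambda$. Explicitly, choose $t_1,\ldots,t_5\in\A_5$ with $5^{t_i}=i$. Then $\rho(g)$ is the $5\times5$ monomial matrix whose nonzero entry in row $i$ is $\lambda(t_igt_j^{-1})$, in column $j=i^g$. Clearly $\rho$ is faithful, and $\det\rho(g)=1$ because $\A_5$ is perfect. As $K$ contains no $3$-cycle,
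\begin{equation}\label{EqnEntry}
\text{if a $3$-cycle $g$ fixes $i$, then the $(i,i)$-entry of $\rho(g)$ is not $1$.}
\end{equation}

\begin{construction}\label{ConsMonomial}
Let $q=3^k$ with $k\geq1$. For a $5\times5$ complex monomial matrix $A$, let $A^{[q]}$ be obtained by raising each entry to the power $q$. The map $A\mapsto A^{[q]}$ is an endomorphism of the group of monomial matrices, so
\[
X_1=\{A\text{ monomial}\mid\det A=1,\ A^{[q]}\in\rho(\A_5)\}
\]
is a group. Define a homomorphism $\alpha\colon X_1\to\A_5$ by $A^{[q]}=\rho(\alpha(A))$. Thus $\alpha(A)$ is the permutation underlying $A$.

The map $\alpha$ is onto. Indeed, replace each entry of $\rho(g)$ by one of its $q$-th roots. Since $q$ is odd, the new determinant $\delta$ satisfies $\delta^q=\det\rho(g)=1$, and dividing the first row by $\delta$ gives a preimage of $g$. The kernel of $\alpha$ is
\[
U=\{\diag(d_1,\ldots,d_5)\mid d_1^q=\cdots=d_5^q=d_1d_2d_3d_4d_5=1\}\cong\C_q^4.
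\]
Conjugation by $A\in X_1$ permutes the entries $d_i$ according to $\alpha(A)$. Put
\[
M_1=\{\diag(d_1,\ldots,d_5)\in U\mid d_1d_2=d_3d_4\}.
\]
Here $d_1,d_2,d_3$ are free and determine $d_4,d_5$, so $M_1\cong\C_q^3$. Let $H_1$ be a Sylow $2$-subgroup of $\alpha^{-1}(K)$. Then $\alpha$ maps $H_1$ isomorphically onto $K$. Since $K$ preserves the partition $\{\{1,2\},\{3,4\},\{5\}\}$, the group $H_1$ normalizes $M_1$.
\qed
\end{construction}

\begin{remark}
Inducing an extension from a subgroup in this way is a concrete form of Shapiro's Lemma. The ambient wreath product $\C_{3q}\wr\A_5$ already appears in~\cite[Section~4]{CLMOX}, as does the subgroup $M_1$, in other coordinates.
\end{remark}

\begin{lemma}\label{LemMonomial}
In Construction~$\ref{ConsMonomial}$, every element of order $3$ in $X_1$ is conjugate into $M_1$, and $M_1$ is core-free in $X_1$.
\end{lemma}

\begin{proof}
Let $A\in X_1$ have order $3$. If $\alpha(A)\neq1$, then $\alpha(A)$ is a $3$-cycle and fixes some $i$. The $(i,i)$-entry $a$ of $A$ satisfies $a^3=1$, so $a^q=1$, contrary to~\eqref{EqnEntry}. Hence $A$ is diagonal, and its five diagonal entries are cube roots of unity.

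The transposition $(1,2)$ preserves $M_1$. So if some permutation of the entries moves an element of $U$ into $M_1$, then an even permutation does so, and the element is conjugate into $M_1$. Likewise, an element of the core of $M_1$ stays in $M_1$ under all permutations of its entries.

If all three cube roots $a,b,c$ of unity occur in $A$, then one of them, say $a$, is repeated, and $a\cdot a=b\cdot c$. Otherwise at most two values occur among the five entries. Then there are two disjoint pairs $a,a$ and $b,b$ of equal entries, and $a\cdot b=a\cdot b$. In both cases $A$ is conjugate into $M_1$.

If $\diag(d_1,\ldots,d_5)$ lies in the core, then $d_id_j=d_ld_m=d_ld_n$ whenever $\{i,j,l,m,n\}=\{1,\ldots,5\}$. So all five entries have a common value $d$, and $d^5=d^q=1$ gives $d=1$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmOdd}}]
Let $X_1,U,M_1,H_1$ and $\alpha$ be as in Construction~\ref{ConsMonomial}. Let $X_2,V,M_2,H_2$ be the groups $X,N,M,H$ of Construction~\ref{ConsSL} for the ring $\bbZ/25\bbZ$. Thus $V\cong\C_5^3$, $M_2\cong\C_5^2$, $|H_2|=4$ and $X_2/V\cong\PSL_2(5)\cong\A_5$. By Sylow's Theorem, there is an epimorphism $\beta\colon X_2\to\A_5$ with kernel $V$ and $\beta(H_2)=K$. Put
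\begin{gather*}
X=\{(a,b)\in X_1\times X_2\mid\alpha(a)=\beta(b)\},\\
N=U\times V,\qquad M=M_1\times M_2,\qquad H=X\cap(H_1\times H_2).
\end{gather*}
Then $X=N.\A_5$, and $H\cong\C_2^2$ normalizes $M$ and meets $N$ trivially. Moreover, $X$ projects onto both $X_1$ and $X_2$.

The core of $M$ projects to a normal subgroup of $X_i$ contained in $M_i$, for $i=1,2$. It is therefore trivial by Lemmas~\ref{LemSL} and~\ref{LemMonomial}.

Let $(a,b)\in X$ have order $3$. By Lemma~\ref{LemMonomial}, $a$ is conjugate in $X_1$ into $M_1$. In particular $\beta(b)=\alpha(a)=1$, so $b$ lies in the $5$-group $V$, and $b=1$. As $X$ projects onto $X_1$, the element $(a,1)$ is conjugate in $X$ into $M$. The same argument with the coordinates exchanged, using Lemma~\ref{LemSL}, shows that every element of order $5$ is conjugate into $M$.

Now let $H_0$ be either $H$ or a subgroup of order $2$ in $H$, and let $Y=M{:}H_0\cong(\C_{3^k}^3\times\C_5^2){:}H_0$. Then $|X:Y|=3^k\cdot5\cdot60/|H_0|$, which is $3^{k+1}\cdot5^2$ or $2\cdot3^{k+1}\cdot5^2$, respectively. Lemma~\ref{LemCriterion} applies in both cases and completes the proof.
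\end{proof}

\section{Concluding remarks}\label{SecRemarks}

In the proof of Theorem~\ref{ThmOdd}, the ring $\bbZ/25\bbZ$ may be replaced by $\bbZ/5^\ell\bbZ$ for any $\ell\geq2$. The only change is that $V$ becomes a group of order $5^{3\ell-3}$. We therefore obtain elusive groups of degrees
\[
3^{k+1}\cdot5^{3\ell-4}\quad\text{and}\quad2\cdot3^{k+1}\cdot5^{3\ell-4}\qquad(k\geq1,\ \ell\geq2).
\]
For example, $3^2\cdot5^5$ occurs, although it is not a product of degrees from Theorems~\ref{ThmMersenne} and~\ref{ThmOdd}.

By contrast, the remark closing~\cite[Section~4]{CLMOX} shows that the presentation used there gives no larger group when the exponent $5$ is raised to $5^\ell$. That presentation forces $V$ to be abelian. Our $V$ is nonabelian for $\ell\geq3$, since $\left(\begin{smallmatrix}1&5\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\5&1\end{smallmatrix}\right)$ do not commute modulo $5^3$.

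\end{document}
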